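# Collision terms for neutrino non-standard interactions with exact quantum statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast calculations of $N_{\rm eff}$ use collision term integrals that are known analytically for Maxwell–Boltzmann statistics and are corrected by numerical factors. We remove this approximation. For massless particles and any polynomial squared amplitude, we give the number and energy transfer integrals with exact Fermi–Dirac or Bose–Einstein statistics, at four independent temperatures, as single series. Summed over crossed channels, the energy transfer rate reduces to one contour integral of elementary functions. Near equilibrium, we evaluate it in terms of odd zeta values for the four-fermion neutrino operators up to dimension-7, together with the $\mathcal O(m_e^2)$ correction for the vector and axial operators. The closed forms agree with the published numerical factors wherever these exist.

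## 1 Introduction

The Standard Model (SM) predicts $N_{\rm eff}=3.044$ [1], and measurements of the cosmic microwave background now test this value at the level of a few percent. Neutrino non-standard interactions (NSIs) change the rate at which neutrinos exchange energy with the electromagnetic plasma, and thereby shift $N_{\rm eff}$. Vector NSIs have been studied with the full kinetic equations in Refs. [2, 3]. For larger sets of operators, one usually turns to the momentum-averaged approach of Ref. [4], whose input is a set of collision term integrals.

Du and Yu [5] compiled an analytical dictionary of these integrals and used it to constrain the NSI operators up to dimension-7. Their dictionary assumes massless particles and Maxwell–Boltzmann (MB) statistics, and it stops at three scalar products in the squared amplitude. Quantum statistics changes the rates by 10–20%, and is restored through numerically computed factors [4, 6].

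Later work has kept this step numerical. Jackson and Laine [7] integrate over thermal spectral functions. The most recent momentum-averaged treatment, by Escudero, Jackson, Laine and Sandner [8], retains the MB temperature dependence and matches its coefficients to the numerical rates at first order around equilibrium. The exact collision moments found in Refs. [9, 10] are also restricted to classical statistics.

In this work, we

- extend the dictionary of Ref. [5] to all orders in the effective field theory and to exact statistics, eq. (3.6);
- reduce the total energy transfer rate at arbitrary temperatures to a single integral of elementary functions, eq. (4.6);
- evaluate the near-equilibrium rates in closed form, eqs. (5.8)–(5.12).

To our knowledge, these three results are new. The electron mass is included only through $\mathcal O(m_e^2)$, so for $T\lesssim m_e$ the numerical tables of Ref. [8] are still needed.

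Section 2 fixes the notation, and sections 3–5 derive the three results in turn. Section 6 discusses what they imply for $N_{\rm eff}$, and section 7 concludes.

## 2 Setup of the Boltzmann equation

In the momentum-averaged approach, the neutrino energy and number densities obey
$$\dot\rho_\nu+4H\rho_\nu=Q,\qquad \dot n_\nu+3Hn_\nu=J .$$
The transfer rates $Q$ and $J$ are sums, over processes $1+2\leftrightarrow3+4$, of the integrals
$$C^{(j)}[M]=\int d\Phi\; M\,E_1^j\,\Big[f_3f_4(1-\eta_1f_1)(1-\eta_2f_2)-f_1f_2(1-\eta_3f_3)(1-\eta_4f_4)\Big],\tag{2.1}$$
with $j=0$ for number and $j=1$ for energy. Here
$$d\Phi=(2\pi)^4\delta^4(p_1+p_2-p_3-p_4)\prod_i\frac{d^3p_i}{(2\pi)^32E_i},\qquad f_i=\frac1{e^{(E_i-\mu_i)/T_i}+\eta_i},$$
and $M$ is the squared amplitude, including symmetry factors. Fermions have $\eta_i=1$, bosons have $\eta_i=-1$, and $\eta_i=0$ gives MB statistics.

For contact operators, $M$ is a polynomial in the Mandelstam variables. Table 1 lists the polynomials that arise from the operators of Ref. [5], with $s$ the squared invariant mass of the neutrino pair. As in that work, the dimension-5 dipole operator is left out.

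| Operators of Ref. [5] | Type | $M$ for massless kinematics |
|---|---|---|
| SM, $\mathcal O^{(6)}_{1,e}$, $\mathcal O^{(6)}_{2,e}$ | vector, axial | $t^2,\ u^2$ |
| $\mathcal O^{(6)}_{3,4,5}$ | four-neutrino | $s^2,\ t^2,\ u^2$ |
| $\mathcal O^{(7)}_{5,e}$, $\mathcal O^{(7)}_{6,e}$ | scalar, pseudoscalar | $m_e^2s^2$ |
| $\mathcal O^{(7)}_{7,e}$ | tensor | $m_e^2(t-u)^2$ |
| $\mathcal O^{(7)}_{8,e},\dots,\mathcal O^{(7)}_{11,e}$ | derivative | $stu$ |
| $\mathcal O^{(7)}_{1,2}$ | two-photon | $s^3$ |

*Table 1. Squared amplitudes, up to constant factors.*

## 3 A dictionary of the collision term integrals with exact statistics

Let $p_{ij}=p_i\cdot p_j$. For massless particles $p_{12}=p_{13}+p_{14}$, so it suffices to consider $M=p_{13}^a\,p_{14}^b$. We write $k=a+b$.

### 3.1 The master integral

We first attach an independent exponential to each leg:
$$I_{ab}=\int d\Phi\;p_{13}^a\,p_{14}^b\;e^{-\sum_i\beta_iE_i}.$$
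We use center-of-mass variables, as is customary for collision brackets [11]. Let $P=p_1+p_2$, and let $\mathbf n$ and $\mathbf n'$ be the directions of particles 1 and 3 in the rest frame of $P$. Then
$$d\Phi=\frac1{(8\pi)^2}\frac{d^4P}{(2\pi)^4}\frac{d\mathbf n}{4\pi}\frac{d\mathbf n'}{4\pi},\qquad E_{1,2}=\frac{P^0\pm\mathbf P\cdot\mathbf n}2,\qquad E_{3,4}=\frac{P^0\pm\mathbf P\cdot\mathbf n'}2 .$$
The variable $z=(1-\mathbf n\cdot\mathbf n')/2$ is uniform on $[0,1]$, and $p_{13}=sz/2$, $p_{14}=s(1-z)/2$.

The exponent is linear in $P$. Writing it as $B\cdot P$, one finds
$$B^2=z\,(\beta_1+\beta_4)(\beta_2+\beta_3)+(1-z)(\beta_1+\beta_3)(\beta_2+\beta_4).\tag{3.1}$$
The integral over the forward cone is
$$\int d^4P\,s^ke^{-B\cdot P}=\frac{8\pi\,4^k\,k!\,(k+1)!}{(B^2)^{k+2}} .$$
What remains is a Feynman parameter integral,
$$\int_0^1dz\,\frac{z^a(1-z)^b}{[zX+(1-z)Y]^{k+2}}=\frac{a!\,b!}{(k+1)!\,X^{a+1}Y^{b+1}} .$$
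Therefore, whenever the four sums in eq. (3.1) are positive,
$$I_{ab}=\frac{\mathcal N_{ab}}{[(\beta_1+\beta_4)(\beta_2+\beta_3)]^{a+1}\,[(\beta_1+\beta_3)(\beta_2+\beta_4)]^{b+1}},\qquad \mathcal N_{ab}=\frac{2^k\,k!\,a!\,b!}{128\pi^5}.\tag{3.2}$$
At fixed $\beta_1$ and $\beta_2$, this is a function of $\beta_3$ times a function of $\beta_4$. This factorization makes the quantum case tractable.

### 3.2 The dictionary

The number of fermions in a process is even, so $\eta_1\eta_2=\eta_3\eta_4$. The quartic terms in eq. (2.1) then cancel, and the square bracket becomes
$$f_3f_4\,(1-\eta_1f_1-\eta_2f_2)-f_1f_2\,(1-\eta_3f_3-\eta_4f_4).\tag{3.3}$$
For $\mu_i\le0$, we expand $f_i=\sum_{n\ge1}c_i(n)e^{-nE_i/T_i}$ with $c_i(n)=(-\eta_i)^{n-1}e^{n\mu_i/T_i}$. We also define the one-particle functions
$$Z_i^{p,q}(\xi,\xi')=\sum_{n\ge1}\frac{c_i(n)}{(\xi+n/T_i)^p\,(\xi'+n/T_i)^q}.\tag{3.4}$$

By eq. (3.2), the sums over legs 3 and 4 in the gain term separate at fixed $(\beta_1,\beta_2)=(\xi,\xi')$. The sums over legs 1 and 2 in the loss term separate in the same way at fixed $(\beta_3,\beta_4)=(\xi,\xi')$. A factor $E_1$ is generated by $-\partial/\partial\beta_1$. The resulting gain and loss functions are
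$$\begin{aligned}
G^{(0)}&=Z_3^{b+1,a+1}Z_4^{a+1,b+1}, & G^{(1)}&=-\partial_\xi G^{(0)},\\
L^{(0)}&=Z_1^{b+1,a+1}Z_2^{a+1,b+1}, & L^{(1)}&=-Z_2^{a+1,b+1}\,(\partial_\xi+\partial_{\xi'})Z_1^{b+1,a+1}.
\end{aligned}\tag{3.5}$$
Inserting them into eq. (3.3) gives the dictionary:
$$\boxed{\begin{aligned}
\frac{C^{(j)}[p_{13}^ap_{14}^b]}{\mathcal N_{ab}}={}&G^{(j)}(0,0)-\sum_{n\ge1}\Big[\eta_1c_1(n)\,G^{(j)}\big(\tfrac n{T_1},0\big)+\eta_2c_2(n)\,G^{(j)}\big(0,\tfrac n{T_2}\big)\Big]\\
-\,&L^{(j)}(0,0)+\sum_{n\ge1}\Big[\eta_3c_3(n)\,L^{(j)}\big(\tfrac n{T_3},0\big)+\eta_4c_4(n)\,L^{(j)}\big(0,\tfrac n{T_4}\big)\Big].
\end{aligned}}\tag{3.6}$$

At least one argument of each $Z_i$ vanishes here. Partial fractions then turn $Z_i$ into a finite combination of polylogarithms and Lerch functions, or of zeta values and polygamma functions when $\mu_i=0$.

The $n$-th term is $\mathcal O(n^{-k-2}\ln^2n)$ even if every $c_i(n)$ is replaced by 1. All sums thus converge absolutely, which justifies integrating term by term.

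For $\eta_i=0$, only $n=1$ contributes to eq. (3.4). With $z_i=e^{\mu_i/T_i}$, we get
$$\begin{aligned}
C^{(0)}&=\mathcal N_{ab}\big[z_3z_4(T_3T_4)^{k+2}-z_1z_2(T_1T_2)^{k+2}\big],\\
C^{(1)}&=\mathcal N_{ab}\big[z_3z_4(T_3T_4)^{k+2}\big((b+1)T_3+(a+1)T_4\big)-(k+2)\,z_1z_2\,T_1(T_1T_2)^{k+2}\big].
\end{aligned}\tag{3.7}$$
The dictionary of Ref. [5] is the case $k\le3$ of eq. (3.7).

## 4 The energy transfer rate from the light cone

The evolution of $T_\nu$ and $T_\gamma$ depends on the sum of annihilation and scattering. This sum is simpler than its parts. In this section we set $\mu_i=0$ unless stated otherwise.

### 4.1 Summing the crossed channels

We take all momenta $k_i=(\varepsilon_i,\mathbf k_i)$ to be outgoing, and let a negative $\varepsilon_i$ denote an incoming antiparticle. Legs 1 and 2 are neutrinos, and legs 3 and 4 belong to the plasma. We set $s=(k_1+k_2)^2$, $t=(k_1+k_3)^2$ and $u=(k_1+k_4)^2$.

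With $N_i(\varepsilon)=(1+\eta_ie^{-\varepsilon/T_i})^{-1}$, the total energy gained by neutrinos and antineutrinos is
$$\mathcal Q[M]=\int\prod_i\Big[\frac{d^4k_i}{(2\pi)^3}\,{\rm sgn}(\varepsilon_i)\,\delta(k_i^2)\,N_i(\varepsilon_i)\Big](2\pi)^4\delta^4\Big(\sum_ik_i\Big)\,(\varepsilon_1+\varepsilon_2)\,M .\tag{4.1}$$
The six sign patterns with two positive energies are pair production, pair annihilation and the four scattering processes. The other patterns have no phase space. The sign functions supply the minus sign for each crossed fermion. When legs 3 and 4 have the same distribution, $\mathcal Q$ is invariant under $t\leftrightarrow u$.

We write the delta function as an integral over a spacetime point $(\tau,\mathbf r)$. Each leg then becomes a thermal Wightman function, whose position-space form is known [12]:
$$W_i=\frac1{4\pi^2r}\int d\varepsilon\,N_i(\varepsilon)\sin(\varepsilon r)\,e^{-i\varepsilon\tau}=\frac{g_i(x,y)}{4\pi^2},\qquad g_i(x,y)=\frac{F_i(x)-F_i(y)}{x-y}.\tag{4.2}$$
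Here $x=\tau-r$, $y=\tau+r$, and
$$F_i(x)=\frac{\pi T_i}{\sinh\pi T_ix}\quad\text{(fermions)},\qquad F_i(x)=\pi T_i\coth\pi T_ix\quad\text{(bosons)}.$$
The time $\tau$ runs along ${\rm Im}\,\tau=-\delta$, with $0<\delta<1/\max_iT_i$. The result does not depend on $\delta$, because $\sum_i\varepsilon_i=0$.

The amplitude becomes a differential operator. Choose $\mathbf r$ along the third axis and let $k^\pm=(\varepsilon\pm k^3)/2$, so that $k^+\to i\partial_x$ and $k^-\to i\partial_y$. With $A=k_1^+k_3^-$ and $A'=k_1^-k_3^+$,
$$t=4\big(A+A'-2\sqrt{AA'}\cos\phi_{13}\big).$$
The azimuthal average of $t^a$ is $4^a\sum_l\binom al^2A^lA'^{\,a-l}$. The azimuths $\phi_{13}$ and $\phi_{14}$ are independent, and hence
$$t^au^b\to D_{13}^{(a)}D_{14}^{(b)},\qquad D_{ij}^{(a)}=(-4)^a\sum_{l=0}^a\binom al^2(\partial_{x_i}\partial_{y_j})^l(\partial_{y_i}\partial_{x_j})^{a-l}.\tag{4.3}$$
The subscript on a derivative indicates which $g_i$ it acts on.

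Finally, the measure is $d\tau\,d^3r=\frac\pi4(x-y)^2dx\,dy$ once it is extended to the whole $(x,y)$ plane. This gives
$$\mathcal Q[t^au^b]=\frac i{1024\pi^7}\int_{\mathbb R-i\delta}dx\int_{\mathbb R-i\delta}dy\;\Omega(x,y),\tag{4.4}$$
$$\Omega=(x-y)^2\,\big(\partial_{x_1}+\partial_{y_1}+\partial_{x_2}+\partial_{y_2}\big)\,D^{(a)}_{13}D^{(b)}_{14}\;g_1g_2g_3g_4 .\tag{4.5}$$

### 4.2 Reduction to a single integral

The integrand has four properties.

1. It is holomorphic for $|{\rm Im}\,x|,|{\rm Im}\,y|<1/\max_iT_i$, except for poles at $x=0$ and $y=0$. The divided differences $g_i$ are regular at $x=y$.
2. It is symmetric, $\Omega(x,y)=\Omega(y,x)$.
3. It is odd, $\Omega(-x,-y)=-\Omega(x,y)$. Indeed, each $g_i$ is even and eq. (4.5) contains $2k+1$ derivatives.
4. It is absolutely integrable on each of the four contours ${\rm Im}\,x=\pm\delta$, ${\rm Im}\,y=\pm\delta$. Each $g_i$ and its derivatives are $\mathcal O\big((1+|x-y|)^{-1}\big)$ there, and a fermion leg carries an extra factor $e^{-\pi T_i|x|}+e^{-\pi T_i|y|}$.

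Let $\mathcal I_{\pm\pm}$ denote the integrals of $\Omega$ over these four contours, with the first sign referring to $x$. Property 2 gives $\mathcal I_{+-}=\mathcal I_{-+}$, while property 3 gives $\mathcal I_{+-}=-\mathcal I_{-+}$. Hence $\mathcal I_{+-}=0$.

We may therefore replace $\mathcal I_{--}$ in eq. (4.4) by $\mathcal I_{--}-\mathcal I_{+-}$. In this difference, the $x$ contour encircles the single pole at $x=0$, and we arrive at
$$\boxed{\;\mathcal Q[t^au^b]=-\frac1{512\pi^6}\int_{\mathbb R-i\delta}dy\;\operatorname*{Res}_{x=0}\,\Omega(x,y).\;}\tag{4.6}$$
The residue requires finitely many Laurent coefficients of the $F_i$. It is a polynomial in $1/y$, the temperatures, and the derivatives of the $F_i(y)$. Equation (4.6) thus replaces the twelve-dimensional phase space integrals by one elementary integral, with no expansion in $T_\gamma-T_\nu$.

The argument also covers non-thermal spectra that are equal for particles and antiparticles. For a smooth isotropic $f_i$ whose derivatives decay exponentially,
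$$F_i(x)=\frac1x-2\eta_i\int_0^\infty dE\,f_i(E)\sin Ex .$$
This function is odd and holomorphic in a strip apart from $x=0$, and $F_i^{(n)}=\mathcal O(|x|^{-1-n})$. Then $g_i$ and its derivatives are $\mathcal O\big((1+|x|)^{-1}(1+|y|)^{-1}\big)$, and properties 1–4 still hold. In particular, neutrino chemical potentials $\mu_\nu=\mu_{\bar\nu}$ of either sign are allowed.

As a check, take $M=1$, $T_\nu=0$ and a fermionic plasma with $T_\gamma=1$. Write $F_\gamma=1/x+d_1x+d_3x^3+\dots$, where $d_1=-\pi^2/6$. Then
$$\Omega=-\frac{2(x+y)\,[F_\gamma(x)-F_\gamma(y)]^2}{x^3y^3},\qquad \operatorname*{Res}_{x=0}\Omega=\frac{4d_1F_\gamma(y)}{y^3}-\frac{2(d_1^2+2d_3)}{y^2}.$$
Closing the contour on the poles at $y=-in$ gives $\mathcal Q=\zeta(3)/(512\pi^3)$. The same value follows from $2\,\mathcal N_{00}\,G^{(1)}(0,0)$ in eq. (3.6).

### 4.3 Vector and axial operators, and corrections from $m_e$

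Let $g_L$ and $g_R$ be the chiral couplings of one neutrino flavor, including NSIs. The standard squared amplitude [13] gives
$$Q=32G_F^2\Big\{(g_L^2+g_R^2)\,\mathcal Q[V]+2g_Lg_R\,m_e^2\,\mathcal Q[s]\Big\},\qquad V=4(k_1\cdot k_3)(k_2\cdot k_4).\tag{4.7}$$
For $m_e=0$ one has $V=t^2$. In position space, $V\to D^{(1)}_{13}D^{(1)}_{24}$.

For any function $F$, let $g_F$ be its divided difference as in eq. (4.2), and define
$$\Sigma[F]=\partial_xg_F\,\partial_yg_\gamma+\partial_yg_F\,\partial_xg_\gamma .$$
Since $(\partial_x+\partial_y)g_F=g_{F'}$, the argument of section 4.2 yields
$$\mathcal Q[V]=-\frac1{16\pi^6}\int_{\mathbb R-i\delta}dy\;\operatorname*{Res}_{x=0}\;(x-y)^2\,\Sigma[F_\nu]\,\Sigma[F_\nu'].\tag{4.8}$$

A mass replaces $\sin\varepsilon r$ in eq. (4.2) by $\sin pr$, with $p=\varepsilon-m_e^2/(2\varepsilon)+\dots$. Only first derivatives of $g_\gamma$ enter $\Sigma$, and to first order in $m_e^2$ they become
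$$\partial_xg_\gamma\to\partial_xg_\gamma+\tfrac14m_e^2F_\gamma(x),\qquad \partial_yg_\gamma\to\partial_yg_\gamma+\tfrac14m_e^2F_\gamma(y).\tag{4.9}$$
The first-order integrand again has properties 1–4. Equations (4.7)–(4.9) therefore give the rate through $\mathcal O(m_e^2)$ at any ratio $T_\nu/T_\gamma$. We do not bound the higher-order terms in $m_e$.

## 5 Closed forms near equilibrium

During decoupling $T_\nu$ stays close to $T_\gamma$. For four fermions and $M$ of degree $k$, we write
$$\mathcal Q[M]=\frac{K[M]}{\pi^5}\,T^{2k+4}\,(T_\gamma-T_\nu)+\mathcal O\big((T_\gamma-T_\nu)^2\big),\tag{5.1}$$
and $K[V]=K[t^2]+(m_e/T)^2\,\delta K+\dots$. These coefficients are most easily computed in energy space. We set $T=1$.

### 5.1 The energy kernel

Let $w(\varepsilon)=1/[2\cosh(\varepsilon/2)]$ and $\omega_{s,t,u}=\varepsilon_1+\varepsilon_{2,3,4}$. In eq. (4.1), $\prod_iN_i$ equals $\exp[(1/T_\nu-1)\omega_s/2]$ times a function that is even under $\varepsilon_i\to-\varepsilon_i$. Linearizing thus produces a second factor of $\omega_s$.

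The angular integrals follow from the sine representation in eq. (4.2), as in Ref. [13]. With $\kappa_1=\varepsilon_1-\varepsilon_2$ and $\kappa_3=\varepsilon_3-\varepsilon_4$,
$$\sin\varepsilon_1r\,\sin\varepsilon_2r=\frac r2\int_0^\infty dq\,\chi(q;\kappa_1)\sin qr,\qquad \chi(q;\kappa)=\theta(q-|\kappa|)-\theta(q-|\omega_s|),$$
and likewise for legs 3 and 4. On each Fourier component, $s=\omega_s^2-q^2$. Orthogonality of the sines then gives
$$K=\frac1{512}\int d\varepsilon_1d\varepsilon_2d\varepsilon_3\;\mathcal D_k\,\mathcal P\prod_iw(\varepsilon_i),\qquad \mathcal D_k=\int_0^\infty dq\,(\omega_s^2-q^2)^k\,\chi(q;\kappa_1)\,\chi(q;\kappa_3).\tag{5.2}$$

For $M=s^k$ the weight is $\mathcal P=\omega_s^2$. The rest of the measure in eq. (4.1) is invariant under permutations of the legs at equal temperatures. Relabeling shows that $M=t^k$ has the same kernel, with
$$\mathcal P=\frac{\omega_t^2+\omega_u^2}2=\frac{\kappa_1^2+\kappa_3^2}4 .$$
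Because $3stu=s^3+t^3+u^3$, these two cases cover every four-fermion entry of table 1.

To perform the $q$ integral, we use the following identity, valid for any odd function $h$:
$$2h(\max(|p|,|p'|))={\rm sgn}(p+p')[h(p)+h(p')]+{\rm sgn}(p-p')[h(p)-h(p')].$$
Applying it to $h(p)=\int_0^p(\omega_s^2-q^2)^kdq$ gives
$$\mathcal D_k=\sum_{i=1}^4{\rm sgn}(\varepsilon_i)\,U(\varepsilon_i,\pm\omega_s)-{\rm sgn}(\omega_s)\,U(\omega_s,\omega_s)-{\rm sgn}(\omega_t)\,\tilde U(\omega_t,\omega_u)-{\rm sgn}(\omega_u)\,\tilde U(\omega_u,\omega_t).\tag{5.3}$$
The upper sign applies to $i=1,2$ and the lower sign to $i=3,4$. The functions $U$ and $\tilde U$ are the polynomials
$$U(\varepsilon,\omega)=\int_0^\varepsilon dz\,[4z(\omega-z)]^k,\qquad \tilde U(\omega,\omega')=\frac12\int_{\omega'-\omega}^{\omega'+\omega}dq\,(\omega_s^2-q^2)^k .$$

For $\delta K$, we relabel the legs so that 2 and 4 are the electrons. Then $V=(s-m_e^2)^2$ and $\mathcal P=\omega_t^2$. The mass shifts the edges of $\chi$, but the edge at $|\omega_s|$ does not contribute at first order because $s$ vanishes there. At the other edge, $s=4\varepsilon_1\varepsilon_2$ and $\kappa_1$ shifts by $m_e^2/(2\varepsilon_2)$. Hence
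$$(s-m_e^2)\chi\to s\chi-m_e^2\chi-2m_e^2\,\varepsilon_1\,{\rm sgn}(\kappa_1)\,\delta(q-|\kappa_1|).$$
The pair $(3,4)$ contributes equally. Thus $\delta K$ is given by eq. (5.2) with $\mathcal P=(\omega_t^2+\omega_u^2)/2$ and the kernel
$$\delta\mathcal D=-2\mathcal D_1-8\varepsilon_1^2\varepsilon_2\,\big({\rm sgn}\,\omega_t+{\rm sgn}\,\omega_u-{\rm sgn}\,\varepsilon_1+{\rm sgn}\,\varepsilon_2\big).\tag{5.4}$$
The first term contributes $-2K[t]$, which equals $K[s]$ since $s+t+u=0$.

### 5.2 The energy integrals

Each term in eqs. (5.3) and (5.4) contains a single sign function. At a fixed value of its argument, the other two integrals are standard convolutions of Fermi functions.

The first convolution is
$$\int d\varepsilon\;w(\varepsilon)\,w(\omega-\varepsilon)\,(2\varepsilon-\omega)^n=\frac{\omega\,\lambda_n(\omega)}{2\sinh(\omega/2)} .\tag{5.5}$$
The odd moments vanish, and
$$\lambda_0=1,\qquad\lambda_2=\frac{\omega^2+4\pi^2}3,\qquad\lambda_4=\frac{(\omega^2+4\pi^2)(3\omega^2+28\pi^2)}{15}.$$
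No higher moment is needed for $k\le3$. The second convolution is
$$\int d\omega\;\frac{\omega^n\,w(\omega-\varepsilon)}{2\sinh(\omega/2)}=w(\varepsilon)R_n(\varepsilon),\qquad R_n=\frac{(2\pi i)^{n+1}}{n+1}\Big[B_{n+1}\Big(\frac12+\frac\varepsilon{2\pi i}\Big)-B_{n+1}(0)\Big],\tag{5.6}$$
where $B_n$ are the Bernoulli polynomials. For example, $R_1=(\varepsilon^2+\pi^2)/2$, $R_2=\varepsilon(\varepsilon^2+\pi^2)/3$ and $R_3=(\varepsilon^2+\pi^2)^2/4$.

These identities are applied as follows.

- The four terms with ${\rm sgn}(\varepsilon_i)$ in eq. (5.3) are equal. In $U(\varepsilon,\omega)\,\mathcal P$, we set $\kappa_1=2\varepsilon-\omega$ and $\kappa_3^2\to\lambda_2(\omega)$, and then replace $\omega^n\to R_{n+1}(\varepsilon)$. We call the resulting polynomial $S(\varepsilon)$.
- At fixed $\omega_s=\omega$, the differences $\kappa_1$ and $\kappa_3$ are independent and have the moments $\lambda_n(\omega)$. At fixed $\omega_t=\omega$, the same holds for $\omega_s\pm\omega_u$, and similarly for $\omega_u$. We call the sum of the three averaged polynomials, each weighted by $\mathcal P$, $\Pi(\omega)$.

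The result is
$$512\,K=8\int_0^\infty\frac{S(\varepsilon)\,d\varepsilon}{4\cosh^2(\varepsilon/2)}-2\int_0^\infty\frac{\omega^2\,\Pi(\omega)\,d\omega}{4\sinh^2(\omega/2)} .\tag{5.7}$$
For instance, for $M=t^2$ the polynomial $S$ is obtained from
$$U\mathcal P\to16\Big(\frac{\omega^2\varepsilon^3}3-\frac{\omega\varepsilon^4}2+\frac{\varepsilon^5}5\Big)\Big(\varepsilon^2-\varepsilon\omega+\frac{\omega^2+\pi^2}3\Big),$$
while
$$\Pi=\omega\Big[\frac{\lambda_2\lambda_4}2+\frac{\omega^2(\lambda_4+11\lambda_2^2)}6+\frac{31\,\omega^4\lambda_2}{30}+\frac{\omega^6}5\Big].$$
Table 2 collects all cases. The last row follows from eq. (5.4) by the same steps.

| | $S(\varepsilon)$ | $\Pi(\omega)$ |
|---|---|---|
| $K[s]$ | $\frac1{15}(\varepsilon^7+10\pi^2\varepsilon^5+9\pi^4\varepsilon^3)$ | $\frac29(3\omega^5+2\pi^2\omega^3+8\pi^4\omega)$ |
| $K[s^2]$ | $\frac4{45}(\varepsilon^9+8\pi^2\varepsilon^7+37\pi^4\varepsilon^5+30\pi^6\varepsilon^3)$ | $\frac4{45}(7\omega^7+16\pi^2\omega^5+76\pi^4\omega^3+112\pi^6\omega)$ |
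| $K[t^2]$ | $\frac2{135}(11\varepsilon^9+88\pi^2\varepsilon^7+167\pi^4\varepsilon^5+90\pi^6\varepsilon^3)$ | $\frac2{135}(55\omega^7+272\pi^2\omega^5+508\pi^4\omega^3+336\pi^6\omega)$ |
| $K[stu]$ | $-\frac{32}{1575}(8\varepsilon^{11}+85\pi^2\varepsilon^9+242\pi^4\varepsilon^7+165\pi^6\varepsilon^5)$ | $-\frac{32}{1575}(33\omega^9+320\pi^2\omega^7+952\pi^4\omega^5+980\pi^6\omega^3)$ |
| $\delta K$ | $-\frac1{90}(22\varepsilon^7+65\pi^2\varepsilon^5+88\pi^4\varepsilon^3+45\pi^6\varepsilon)$ | $-\frac2{45}(23\omega^5+75\pi^2\omega^3+52\pi^4\omega)$ |

*Table 2. The polynomials in eq. (5.7).*

### 5.3 Results and comparison with numerical factors

In the first integral of eq. (5.7), $\varepsilon^n$ gives $n!\,(1-2^{1-n})\zeta(n)$, or $\ln2$ for $n=1$. In the second, $\omega^n$ gives $n!\,\zeta(n)$. We obtain
$$K[t^2]=-\frac{15015}{64}\zeta(9)+\frac{1043}{48}\pi^2\zeta(7)+\frac{473}{576}\pi^4\zeta(5)-\frac{11}{480}\pi^6\zeta(3)=37.6291,\tag{5.8}$$
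$$K[s^2]=-\frac{12159}{32}\zeta(9)+\frac{217}8\pi^2\zeta(7)+\frac{251}{96}\pi^4\zeta(5)-\frac{11}{240}\pi^6\zeta(3)=100.338,\tag{5.9}$$
$$K[stu]=3267\,\zeta(11)-\frac{2151}4\pi^2\zeta(9)-\frac7{20}\pi^4\zeta(7)+\frac{289}{84}\pi^6\zeta(5)=1345.98,\tag{5.10}$$
$$K[s]=-\frac{2037}{256}\zeta(7)+\frac{185}{192}\pi^2\zeta(5)+\frac1{1920}\pi^4\zeta(3)=1.8985,\tag{5.11}$$
$$\delta K=\frac{301}{256}\zeta(7)+\frac{75}{256}\pi^2\zeta(5)-\frac7{480}\pi^4\zeta(3)-\frac{\pi^6\ln2}{128}=-2.7298.\tag{5.12}$$
The tensor operator has $K[(t-u)^2]=4K[t^2]-K[s^2]=50.178$. The two-photon operators are covered by eqs. (3.6) and (4.6), but we have not reduced their coefficient to zeta values.

We note the following.

- **Agreement with numerical integration.** Table II of Ref. [6] lists Fermi–Dirac factors channel by channel. Weighted with the MB rates from eq. (3.7), they give
$$K[t^2]\approx36(0.8841)+6(0.8249)+0.8518=37.629,\qquad K[s^2]\approx108(0.8840)+6(0.8118)=100.34 .$$
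The factors $f_a=0.884$ and $f_s=0.829$ of Refs. [4, 8] give $36f_a+7f_s=37.63$. All three values agree with eqs. (5.8) and (5.9) within the rounding of the inputs.

- **The statistical factor depends on the operator.** The MB values of $K$ are 43, 114, 58 and 1440 for $t^2$, $s^2$, $(t-u)^2$ and $stu$. The exact values are smaller by factors of 0.875, 0.880, 0.865 and 0.935. Reusing the SM factor for the derivative operators would underestimate their rate by 6%.

- **Matching near equilibrium does not fix the rate far from it.** For $T_\nu\ll T_\gamma$, eq. (3.6) reproduces the familiar pair emissivity, $\pi^5\mathcal Q[t^2]/T_\gamma^9=7\pi^4\zeta(5)/192=3.683$. The matched form of Ref. [8] gives $4f_a=3.536$ for $m_e=0$, which is 4% lower. Equation (4.8) is exact in both limits and between them. This regime arises when a neutrino species starts far below the plasma temperature, as with a low reheating temperature.

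## 6 Implications for $N_{\rm eff}$

Ref. [5] varied one operator at a time, since a joint numerical analysis was too costly. With eqs. (5.8)–(5.10), all neutrino–electron operators can be combined. For a common neutrino temperature and $T\gg m_e$,
$$Q=(T_\gamma-T_\nu)(\alpha_6T^8+\alpha_7T^{10}),$$
$$\pi^5\alpha_6=32G_F^2\,\mathcal G\,K[t^2]+w_SK[s^2]+w_TK[(t-u)^2],\qquad \pi^5\alpha_7=w_DK[stu].\tag{6.1}$$
Here $\mathcal G=\sum_{\alpha\beta}(|g^L_{\alpha\beta}|^2+|g^R_{\alpha\beta}|^2)$ contains the SM and the vector and axial NSIs. The non-negative numbers $w_S$, $w_T$ and $w_D$ are the coefficients of $s^2$, $(t-u)^2$ and $stu$ in the flavor-summed squared amplitude. Scalar–tensor interference is odd under $t\leftrightarrow u$ and drops out. The Wilson coefficients therefore enter the rate through only two combinations.

The rest of this section is a leading-order estimate, in the spirit of earlier analytical treatments [14], and not an exact result. Let $3Y$ be the change in the logarithm of the ratio of neutrino entropy to plasma entropy. Then $N_{\rm eff}=3e^{4Y}$ at late times.

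For $T\gg m_e$, the plasma entropy density is $\frac{11\pi^2}{45}T^3\big(1-\frac{15m_e^2}{22\pi^2T^2}\big)$. It follows that
$$\frac{dY}{d\ln a}=\Gamma\Big(\frac{5m_e^2}{22\pi^2T^2}-Y\Big),\qquad \Gamma=\frac{215}{77\pi^2}\,\frac{\alpha_6T^5+\alpha_7T^7}H,$$
with $a$ the scale factor. The solution is
$$N_{\rm eff}-3\simeq\frac{60\,m_e^2}{11\pi^2}\int_0^\infty\frac{dT}{T^3}\Big[1-\exp\Big(-\int_0^T\frac{dT'}{T'}\,\Gamma\Big)\Big].\tag{6.2}$$
This increases with both $\alpha_6$ and $\alpha_7$, and scales as $\alpha_6^{2/3}$ when $\alpha_7=0$.

In the SM, $\mathcal G=0.84$, and eq. (6.2) gives 0.040. The full result is about 0.034 once the QED contribution is removed from 3.044 [1]. With the normalization fixed to the latter value, the scaling law predicts shifts of $+0.014$ and $-0.012$ for $(\epsilon^L_{ee},\epsilon^L_{\tau\tau})=(0.2,-0.3)$ and $(-0.3,0.2)$. These match the shifts found with the full kinetic equations in Table 3 of Ref. [2].

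Our mass corrections also bear on the bounds of Ref. [5]. By eq. (4.7), pure vector and pure axial couplings of equal size give rates proportional to
$$37.629-0.831\,\frac{m_e^2}{T^2}\qquad\text{and}\qquad37.629-4.628\,\frac{m_e^2}{T^2},$$
which differ by less than 3% at $T=1$ MeV. The Planck bounds quoted there, 195 GeV and 85 GeV, correspond instead to pure NSI rates that differ by a factor of about 28. This suggests that the axial bound can be strengthened considerably. Establishing a new bound requires a numerical solution with the full electron mass, which we have not carried out.

## 7 Conclusions

We have shown that the collision term integrals of massless contact interactions can be evaluated without the Maxwell–Boltzmann approximation. The factorized master integral (3.2) turns every number and energy transfer integral into the single series (3.6), at any order in the effective field theory. The dictionary of Ref. [5] is its classical limit for $k\le3$.

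The sum of annihilation and scattering localizes on the light cone. This gives the total energy transfer rate at arbitrary temperatures as the elementary integral (4.6). Near equilibrium, the coefficients that were previously obtained by numerical integration are the combinations of zeta values in eqs. (5.8) and (5.9). Equations (5.10)–(5.12) give the corresponding results for the derivative operators and for the leading electron mass correction. An equally explicit expression for the full dependence on $m_e$ remains open.

## References

[1] K. Akita and M. Yamaguchi, arXiv:2005.07047; J. Froustey, C. Pitrou and M. C. Volpe, arXiv:2008.01074; J. J. Bennett et al., arXiv:2012.02726.

[2] P. F. de Salas, S. Gariazzo, P. Martínez-Miravé, S. Pastor and M. Tórtola, *Cosmological radiation density with non-standard neutrino-electron interactions*, arXiv:2105.08168.

[3] G. Mangano et al., hep-ph/0607267; J. Froustey, S. Gariazzo, J. Moncho, S. Pastor and O. Pisanti, arXiv:2602.23915.

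[4] M. Escudero, arXiv:1812.05605 and arXiv:2001.04466.

[5] Y. Du and J.-H. Yu, *Neutrino non-standard interactions meet precision measurements of $N_{\rm eff}$*, arXiv:2101.10475.

[6] X. Luo, W. Rodejohann and X.-J. Xu, *Dirac neutrinos and $N_{\rm eff}$*, arXiv:2005.01629.

[7] G. Jackson and M. Laine, *$\nu\bar\nu$ production, annihilation, and scattering at MeV temperatures and NLO accuracy*, arXiv:2412.03958.

[8] M. Escudero, G. Jackson, M. Laine and S. Sandner, *Fast and Flexible Neutrino Decoupling Part I: The Standard Model*, arXiv:2511.04747.

[9] D. Bazow, G. S. Denicol, U. Heinz, M. Martinez and J. Noronha, arXiv:1607.05245; N. Mullins, G. S. Denicol and J. Noronha, arXiv:2207.07786.

[10] J. K. Mogensen, S. Hannestad and T. Tram, arXiv:2606.03395.

[11] S. R. de Groot, W. A. van Leeuwen and Ch. G. van Weert, *Relativistic Kinetic Theory*, North-Holland (1980).

[12] H. A. Weldon, *Thermal Green functions in coordinate space for massless particles of any spin*, Phys. Rev. D 62 (2000) 056010.

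[13] A. D. Dolgov, S. H. Hansen and D. V. Semikoz, Nucl. Phys. B 503 (1997) 426.

[14] A. D. Dolgov and M. Fukugita, Phys. Rev. D 46 (1992) 5378.
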